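\documentclass{amsart}
\usepackage{amssymb,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of a diffusion limit]{A short proof of the diffusion limit for an oscillator driven by algebraically decorrelating noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gomez, Iyer, Le and Novikov studied a nonlinear oscillator forced by weak Gaussian noise with slowly decaying correlations.
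They showed that its action and slow phase converge to a diffusion driven by standard Brownian motion.
We give a short proof of their theorem, using one explicit corrector and a moving average in time.
The noise is viewed as an Ornstein--Uhlenbeck process in a Hilbert space, so no estimates on its suprema are needed.
We also identify the exact condition at infinity that the theorem requires.
\end{abstract}

\maketitle

\section{Introduction}

Consider a particle in a potential well, pushed by a weak random force:
\begin{equation}\label{e:osc}
  \ddot x+f(x)=\eps v(t)\,.
\end{equation}
Write $y=\dot x$ and $H(x,y)=\frac12y^2+\int_0^xf$.
The energy $H$ changes appreciably only over times of order $\eps^{-2}$, and the rescaled trajectory $X^\eps_t=(x,y)(t/\eps^2)$ solves
\begin{equation}\label{e:X}
  \dot X^\eps_t=\frac1{\eps^2}\nabla^\perp H(X^\eps_t)+\frac1\eps\,v\Bigl(\frac t{\eps^2}\Bigr)e_2\,,\qquad X^\eps_0=X_0\,,
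\end{equation}
where $\nabla^\perp=(\partial_y,-\partial_x)$ and $e_2=(0,1)$.

For white noise, the convergence of $H(X^\eps)$ to a diffusion is part of the Freidlin--Wentzell theory~\cite{FW94,FWeb98}.
Diffusion limits for the action under mixing noise were studied by Cogburn and Ellison~\cite{CE92}.
If the correlations of $v$ decay slowly, then its rescaled integral can converge to a fractional Brownian motion, and one might expect the energy to inherit this memory.
Gomez, Iyer, Le and Novikov~\cite{GILN} proved that it does not.
Related Markovian limits were obtained by Hairer and Li~\cite{HL22} using rough paths.
Their fast variable evolves autonomously, whereas the fast angle in~\eqref{e:X} is influenced by both the noise and the energy.
To our knowledge the argument of~\cite{GILN} is the only existing proof for~\eqref{e:X}, and the purpose of this paper is to give a much shorter one.

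\subsection{Main result for the energy.}

Let $H\colon\R^2\to\R$ be any smooth function whose only critical point is a non-degenerate minimum at the origin, with $H(0)=0$.
We need the orbits to be closed, and so we take the sets $\{H\le\cX\}$ to be compact for $\cX<H_*:=\sup H$.
Let $v$ be a centered stationary Gaussian process with covariance
\begin{equation}\label{e:R}
  R(t)=\E\,v(t)v(0)=\int e^{-m|t|}\,\rho(dm)\,,
\end{equation}
where $\rho$ is a finite, nonzero, positive measure on a bounded interval $(0,m_*]$.
The noise of~\cite{GILN} is the case where $\rho$ is the image of $\lambda(p)|p|^{-2\alpha}\,dp$, on a bounded interval, under $p\mapsto\mu|p|^{2\beta}$.
In that case $R$ decays algebraically.
We will use only that $R(t)$ decreases to $0$ as $t\to\infty$.

Let $\Phi_u$ be the flow of $\nabla^\perp H$, let $A(\cX)$ be the area of $\{H\le\cX\}$, and set
\[
  \Lambda(\cX)=\oint_{\{H=\cX\}}\frac{dl}{|\nabla H|}\,,\qquad
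  \Sigma(\cX)=2\int_0^\infty R(u)\oint_{\{H=\cX\}}(\partial_yH\circ\Phi_u)\,\partial_yH\,\frac{dl}{|\nabla H|}\,du\,.
\]
Thus $\Lambda$ is the period of the orbit.
The integral in $u$ is an improper one.

\begin{theorem}[cf.\ {\cite[Theorem 1.4]{GILN}}]\label{t:energy}
Let $X_0\in\R^2$, and suppose that
\begin{equation}\label{e:feller}
  \int^{H_*}\frac{A(\cX)}{\Sigma(\cX)}\,d\cX=\infty\,.
\end{equation}
Then, as $\eps\to0$, the process $H(X^\eps)$ converges in distribution in $C([0,\infty),\R)$ to the diffusion started from $H(X_0)$ with generator
\[
  L=\frac1{2\Lambda(\cX)}\,\partial_\cX\bigl(\Sigma(\cX)\,\partial_\cX\bigr)\,.
\]
Condition~\eqref{e:feller} holds if and only if this diffusion does not explode.
For the oscillator~\eqref{e:osc} it holds whenever $\Lambda$ is bounded.
\end{theorem}

The diffusion started from $0$ is the limit of those started from $\delta\downarrow0$.
We deduce Theorem~\ref{t:energy} from Theorem~\ref{t:main} below, which is the main theorem of~\cite{GILN} and also describes the slow part of the angle.

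\begin{remark}
The main theorem of~\cite{GILN} assumes that $\Lambda$ is bounded, so for the oscillator~\eqref{e:feller} is not an additional hypothesis.
For general $H$, no condition at infinity is displayed in~\cite[Theorem 1.4]{GILN}, but one is necessary (Example~\ref{x:explode}).
The non-explosion argument in~\cite[Section 5.2]{GILN} uses a linear growth bound, which implies~\eqref{e:feller}.
When~\eqref{e:feller} fails we still identify the limit up to its explosion time (Remark~\ref{r:explode}).
\end{remark}

\subsection{The main idea of the proof.}

The proof in~\cite{GILN} constructs three successive correctors and treats the remaining resonant term by a separate time discretization.
It also needs metric entropy bounds for suprema of the noise, a truncated system, and derivative estimates for the action-angle map near the origin.
We keep only the first corrector.

The noise is a superposition of Ornstein--Uhlenbeck modes with rates $m$, which we collect into one process $V$ in a Hilbert space.
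Let $Z$ be the state of the system in the original time scale, and let $D$ and $F$ be the unperturbed and the perturbing vector fields.
Given a compactly supported function $h$ of the slow variables, we solve $(m-D)\chi=Fh$.
Since $Fh$ has mean zero on every orbit, $\chi$ is smooth down to $m=0$.
This is why slow decay of correlations does no harm.
The product rule then gives
\[
  d\bigl[h(Z_t)+\eps V_t(\chi(Z_t))\bigr]=\eps^2\,v(t)\,V_t(F\chi(Z_t))\,dt+\eps\,dM_t\,,
\]
where $M$ is a martingale.
We use this identity over long time intervals and the equation for $Z$ over short ones, and obtain Kolmogorov's tightness criterion directly.
To identify the limit we average the drift over a window of fixed length.
A single estimate (Lemma~\ref{l:average}) removes both the randomness and the oscillations from this average.

The ingredients have a history.
Correctors go back to Papanicolaou, Stroock and Varadhan~\cite{PSV77}, and averaging directly in place of a further corrector is a technique of Kushner~\cite[Chapter 5]{Kushner84}.
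Markovian representations of long memory by Ornstein--Uhlenbeck modes appear in Carmona and Coutin~\cite{CC98}; see Huber~\cite{Huber24} for a version in dual Sobolev spaces.
The slow phase, the first corrector, and the use of the scale function at the origin are all taken from~\cite{GILN}.
Our contribution is a way of combining these tools that makes the rest of the original argument unnecessary.
No result of~\cite{GILN} is used.

\subsection{Plan of this paper.}

Section~\ref{s:noise} constructs the noise.
Section~\ref{s:main} states the main theorem and derives Theorem~\ref{t:energy} from it, and Section~\ref{s:limit} treats the limiting equation.
In Section~\ref{s:proof} we reduce the main theorem to Proposition~\ref{p:key}, which is proved in Section~\ref{s:key}.
Appendix~\ref{s:origin} covers the initial condition $X_0=0$.
Throughout, $C$ denotes a constant that is independent of $\eps$ and of time.

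\section{Construction of the Noise}\label{s:noise}

Only the law of $v$ matters, so we may choose its construction.
Let $\mathcal B$ be a Gaussian white noise on $\R\times(0,m_*]$ with intensity $2m\,dt\,\rho(dm)$.
Let $(\cG_t)$ be its augmented filtration, and write $\E_t=\E[\,\cdot\mid\cG_t]$.
Let $\cE$ be the Hilbert space $W^{1,2}(0,m_*)$, and denote the norms of both $\cE$ and its dual $\cE^*$ by $\|\cdot\|$.
Multiplication by $m$ is bounded on $\cE$, and by the Sobolev embedding any orthonormal basis $(\eta_k)$ satisfies
\begin{equation}\label{e:basis}
  \sum_k\eta_k(m)^2=\|\delta_m\|^2\le C\,,\qquad m\in[0,m_*]\,.
\end{equation}
We write $\rho(\phi)=\int\phi\,d\rho$, so that $\rho\in\cE^*$.
For $\phi\in\cE$ define
\[
  V_t(\phi)=\int_{-\infty}^t\int e^{-m(t-s)}\phi(m)\,\mathcal B(ds,dm)\,,\qquad v(t)=V_t(1)\,.
\]
Then $\E\,V_t(\phi)V_s(\phi')=\rho(e^{-m|t-s|}\phi\phi')$, and in particular $v$ has covariance~\eqref{e:R}.

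\begin{lemma}\label{l:noise}
The process $V$ has a continuous stationary version in $\cE^*$, with the following properties.
\begin{enumerate}
\item[(a)] All moments of $\|V_t\|$ are finite.
\item[(b)] If $\phi_t$ is a bounded adapted $\cE$-valued process with $C^1$ paths, then
\[
  d\,V_t(\phi_t)=V_t(\dot\phi_t-m\phi_t)\,dt+dM_t\,,
\]
where $M$ is a continuous martingale with $d[M]_t=2\rho(m\phi_t^2)\,dt\le C\,dt$.
\item[(c)] For all $t,u\ge0$ we have $\E\bigl\|\E_t[v(t+u)V_{t+u}]-\rho\bigr\|\le CR(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{e:basis}, $\sum_k\E\,V_t(\eta_k)^2=\sum_k\rho(\eta_k^2)<\infty$.
Thus $V_t$ is a Gaussian vector in the Hilbert space $\cE^*$, which gives (a).
For the same reason $N_t(\phi)=\int_0^t\int\phi\,d\mathcal B$ defines a Wiener process in $\cE^*$.
The stochastic Fubini theorem gives
\[
  V_t(\phi)=V_0(\phi)-\int_0^tV_s(m\phi)\,ds+N_t(\phi)\,.
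\]
This is a linear equation in $\cE^*$ with a bounded drift operator, so $V$ has a continuous version.
Assertion (b) is It\^o's product rule for the pairing of $V_t$ with the finite variation process $\phi_t$ (see~\cite[Chapter 4]{DZ14}), with $M_t=\int_0^t\int\phi_s\,d\mathcal B$.

For (c), set $\hat V(\phi)=V_t(e^{-mu}\phi)$ and $\hat v=\hat V(1)$.
Then $\hat V$ is $\cG_t$-measurable, while $V_{t+u}-\hat V$ is centered and independent of $\cG_t$.
So $\E_t[v(t+u)V_{t+u}]$ equals $\hat v\hat V$ plus a deterministic term.
Its mean is $\rho$, and hence
\[
  \E_t[v(t+u)V_{t+u}]-\rho=\hat v\hat V-\E[\hat v\hat V]\,.
\]
Now $\E\hat v^2=R(2u)$, and $\E\|\hat V\|^2=\sum_k\rho(e^{-2mu}\eta_k^2)\le CR(2u)$ by~\eqref{e:basis}.
Since $R(2u)\le R(u)$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{The Main Theorem}\label{s:main}

\subsection{Action-angle coordinates}

Let $D=\nabla^\perp H\cdot\nabla$, and let $T=\Lambda\circ H$ be the period of its flow.
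The function $T$ extends to a smooth positive function on all of $\R^2$.
Indeed, by the Morse lemma there is a complex-valued coordinate $w$ near the origin with $H=|w|^2/2$.
In this coordinate the flow rotates with angular speed $|j(w)|$, where $j\ne0$ is the Jacobian of $X\mapsto w$.
Therefore $T=\int_0^{2\pi}|j(e^{i\alpha}w)|^{-1}\,d\alpha$.

The action is $I=A(H)$.
We write $H=K(I)$ and $\omega=K'$, so that $\omega(I)=1/T$.
By the Liouville--Arnold theorem~\cite{Arnold89} there is an angle $\theta\in\T=\R/\mathbb Z$ such that $(I,\theta)$ is an area preserving diffeomorphism from $\R^2\setminus\{0\}$ onto $(0,\infty)\times\T$, and $D=\omega(I)\partial_\theta$.
Any such angle may be used.
Write $\partial_y=a\,\partial_I+b\,\partial_\theta$.
Since $\partial_y$ preserves area and $Dx=\partial_yH$, we have
\begin{equation}\label{e:ab}
  \partial_Ia+\partial_\theta b=0\,,\qquad a=\frac{\partial_yH}{\omega}=\partial_\theta x\,.
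\end{equation}
Let $\av\cdot$ denote the average in $\theta$.
Both $a_1:=a$ and $a_2:=b-\av b$ then have mean zero.

For $X_0\neq0$, let $(I^\eps,\theta^\eps)$ be the coordinates of $X^\eps$, and define the slow phase $\psi^\eps$ as in~\cite{GILN}.
With $a$, $b$ and $a_2$ evaluated at $(I^\eps_t,\theta^\eps_t)$, the equations are
\begin{equation}\label{e:system}
  \dot I^\eps_t=\frac{v(t/\eps^2)}\eps\,a\,,\qquad
  \dot\theta^\eps_t=\frac{\omega(I^\eps_t)}{\eps^2}+\frac{v(t/\eps^2)}\eps\,b\,,\qquad
  \dot\psi^\eps_t=\frac{v(t/\eps^2)}\eps\,a_2\,,
\end{equation}
with $\psi^\eps_0=\theta_0$.
The solution exists up to a lifetime $\zeta^\eps\le\infty$.
Our convergence statements include the assertion that $\zeta^\eps\to\infty$ in probability, so it does not matter how the solution is continued afterwards.

\subsection{The resolvent of a periodic flow}

Call a smooth vector field $D$ on a manifold $\cM$ \emph{periodic} if its flow satisfies $\Phi_{T(z)}(z)=z$ for some smooth function $T>0$ with $DT=0$.
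The orbit average of a function $g$ is $\av g=\int_0^1g\circ\Phi_{sT}\,ds$.
The Hamiltonian field above is periodic on $\R^2$, and the two meanings of $\av\cdot$ agree.

\begin{lemma}\label{l:resolvent}
Let $D$ be periodic, and let $g$ be smooth with $\av g=0$.
Then
\[
  G_mg:=\int_0^\infty e^{-mu}\,g\circ\Phi_u\,du\,,\qquad m>0\,,
\]
extends to a smooth function of $(m,z)\in[0,\infty)\times\cM$, and $(m-D)G_mg=g$.
\end{lemma}

\begin{proof}
Summing over periods, and then using $\av g=0$, gives
\[
  G_mg=\frac1{1-e^{-mT}}\int_0^Te^{-mu}\,g\circ\Phi_u\,du
  =T\int_0^1\frac{e^{-mTs}-1}{1-e^{-mT}}\;g\circ\Phi_{sT}\,ds\,.
\]
The last fraction is a smooth function of $(mT,s)$, including at $mT=0$.
The equation follows by integrating by parts in $u$ when $m>0$, and by continuity when $m=0$.
\end{proof}

\subsection{The main theorem}

For $j,k\in\{1,2\}$ define
\begin{equation}\label{e:c}
\begin{split}
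  c_{jk}(I)&=\int\av{a_j\,G_ma_k}\,\rho(dm)\\
  &=\int_0^\infty R(u)\int_0^1a_j(I,\tau)\,a_k(I,\tau+\omega(I)u)\,d\tau\,du\,.
\end{split}
\end{equation}
The first expression is smooth on $(0,\infty)$ by Lemma~\ref{l:resolvent}.
It equals the second because $\int_0^\ell e^{-mu}g\circ\Phi_u\,du=G_mg-e^{-m\ell}(G_mg)\circ\Phi_\ell$ and $R(\ell)\to0$.
Given independent standard Brownian motions $B^{1,n}$ and $B^{2,n}$, introduce the Brownian field
\[
  W_t(I,\tau)=\sum_{n\ge1}\sqrt{2R_n(I)}\,\bigl(B^{1,n}_t\cos2\pi n\tau+B^{2,n}_t\sin2\pi n\tau\bigr)\,,
\]
where
\begin{equation}\label{e:Rn}
  R_n(I)=2\int_0^\infty R(u)\cos(2\pi n\omega(I)u)\,du=\int\frac{2m\,\rho(dm)}{m^2+(2\pi n\omega(I))^2}\,.
\end{equation}

\begin{theorem}[cf.\ {\cite[Theorem 4.3]{GILN}}]\label{t:main}
Let $X_0\ne0$, and suppose that
\begin{equation}\label{e:fellerI}
  \int_1^\infty\frac{I\,dI}{c_{11}(I)}=\infty\,.
\end{equation}
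This is always the case for the oscillator~\eqref{e:osc} if $\inf\omega>0$.
Then the system
\begin{equation}\label{e:sde}
\begin{split}
  dI_t&=\int_0^1a(I_t,\tau)\,dW_t(I_t,\tau)\,d\tau+c_{11}'(I_t)\,dt\,,\\
  d\psi_t&=\int_0^1b(I_t,\tau)\,dW_t(I_t,\tau)\,d\tau+c_{12}'(I_t)\,dt\,,
\end{split}
\end{equation}
started from $(I_0,\theta_0)$, has a global solution with $I_t>0$, which is unique both pathwise and in law.
As $\eps\to0$, the pair $(I^\eps,\psi^\eps)$ converges to $(I,\psi)$ in distribution in $C([0,\infty),\R^2)$.
\end{theorem}

\begin{remark}
Neither $a$ nor $W$ has a zero Fourier mode, so $b$ and $a_2$ are interchangeable in $c_{12}$ and in the stochastic integral.
The drifts displayed in~\cite{GILN} are obtained by differentiating the second line of~\eqref{e:c} under the integral sign.
The resulting integrals are understood with a factor $e^{-\delta u}$, where $\delta\downarrow0$.
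This factor replaces $G_m$ by $G_{m+\delta}$, so Lemma~\ref{l:resolvent} shows that their values are $c_{11}'$ and $c_{12}'$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:energy}]
Suppose $X_0\ne0$; the case $X_0=0$ is in Appendix~\ref{s:origin}.
Since $\av g=\omega\oint g\,dl/|\nabla H|$ and $a=\partial_yH/\omega$, we have $c_{11}=\Lambda\Sigma/2$.
Also $dI=\Lambda\,d\cX$, so~\eqref{e:feller} and~\eqref{e:fellerI} are equivalent.
By Theorem~\ref{t:main}, $H(X^\eps)=K(I^\eps)$ converges to $K(I)$.
By Proposition~\ref{p:limit} below, $I$ has generator $\partial_I(c_{11}\partial_I)$, which becomes $L$ in the variable $\cX=K(I)$.
The assertions about explosion are also contained in that proposition.
\end{proof}

\section{Properties of the Limiting Equation}\label{s:limit}

Let $\cS=(0,\infty)\times\R$, and write $\partial_1=\partial_I$ and $\partial_2=\partial_\psi$.

\begin{proposition}\label{p:limit}
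The system~\eqref{e:sde} has a unique strong solution up to the exit time of $I$ from $(0,\infty)$, and its generator is
\begin{equation}\label{e:gen}
  \cL h=\sum_{j,k=1}^2\partial_j\bigl(c_{jk}\,\partial_kh\bigr)\,.
\end{equation}
The process $I$ never reaches $0$.
It is almost surely global if and only if~\eqref{e:fellerI} holds.
For the oscillator~\eqref{e:osc}, $\inf\omega>0$ implies~\eqref{e:fellerI}.
\end{proposition}

\begin{proof}
From~\eqref{e:Rn} we have $0<R_n\le C(n\omega)^{-2}$ and $|R_n'|\le2R_n|\omega'|/\omega$.
Hence the functions $\sqrt{R_n}$ are locally bounded and locally Lipschitz, uniformly in $n$.
The $\ell^2$-valued noise coefficients of~\eqref{e:sde} are therefore locally Lipschitz in $I$, as are the drifts.
None of them depends on $\psi$.
This gives existence and uniqueness up to the exit time of $I$.

The operator $G_m$ multiplies $e^{2\pi in\theta}$ by $(m-2\pi in\omega)^{-1}$.
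By Parseval's identity,
\begin{equation}\label{e:parseval}
  c_{jk}+c_{kj}=\sum_{n\ne0}R_{|n|}\,\overline{\hat a_j(n)}\,\hat a_k(n)\,,
\end{equation}
where $\hat a_j(n)$ are the Fourier coefficients in $\theta$.
The right side is the covariation rate of the martingale terms in~\eqref{e:sde}.
Since $c_{jk}$ does not depend on $\psi$, It\^o's formula gives~\eqref{e:gen}.

The function $a=\partial_\theta x$ does not vanish identically on any orbit, so~\eqref{e:parseval} yields
\begin{equation}\label{e:cbound}
  0<c_{11}\le C\omega^{-2}\av{a^2}\,.
\end{equation}
Thus $I$ is a one-dimensional diffusion with scale density $1/c_{11}$ and constant speed density.
By Feller's test~\cite[Section 5.5]{KS91}, it reaches an endpoint of $(0,\infty)$ in finite time with positive probability exactly when $|I-1|/c_{11}(I)$ is integrable at that endpoint.
At infinity this gives~\eqref{e:fellerI}.
Near the origin, $\omega$ is bounded above and below, and $|\nabla H|^2\le CH\le CI$.
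So $c_{11}\le CI$ there by~\eqref{e:ab} and~\eqref{e:cbound}, and $0$ is not reached.

Finally, for the oscillator we have $y=\omega a$, and hence $I=\oint y\,dx=\omega\av{a^2}$.
Then~\eqref{e:cbound} gives $c_{11}\le C\omega^{-3}I$, which implies~\eqref{e:fellerI} if $\inf\omega>0$.
\end{proof}

By~\eqref{e:cbound}, condition~\eqref{e:fellerI} also holds for any $H$ with $\inf\omega>0$ and $|a|\le C(1+I)$.
It does not follow from $\inf\omega>0$ alone.

\begin{example}\label{x:explode}
Let $H=\frac12\bigl((x-y^3)^2+y^2\bigr)$.
This is the harmonic oscillator composed with an area preserving shear, so $K(I)=I/2\pi$ and $\omega$ is constant.
With $I=\pi r^2$, the orbits are $y=r\cos2\pi\theta$ and $x=r\sin2\pi\theta+r^3\cos^32\pi\theta$.
Thus $|\hat a(3)|$ is a positive multiple of $I^{3/2}$, and~\eqref{e:parseval} gives $c_{11}\ge I^3/C$.
The limiting diffusion therefore explodes, and by Remark~\ref{r:explode} the processes $H(X^\eps)$ have no limit in $C([0,\infty),\R)$.
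\end{example}

\section{Proof of the main theorem (Theorem~\ref{t:main})}\label{s:proof}

Let $D$ be a periodic vector field on a manifold $\cM$, let $F$ be another smooth vector field, and let $Z$ solve
\begin{equation}\label{e:Z}
  \dot Z_t=D(Z_t)+\eps v(t)F(Z_t)\,,\qquad Z_0=z_0\,.
\end{equation}
If the lifetime of $Z$ is finite, then $Z$ eventually leaves every compact set as the lifetime is approached.
From then on we put $Z=\infty$, and let compactly supported functions vanish at $\infty$.
With this convention,
\begin{equation}\label{e:chain}
  \frac d{dt}\,g(Z_t)=(Dg)(Z_t)+\eps v(t)\,(Fg)(Z_t)\qquad\text{for all }t\ge0\,,
\end{equation}
whenever $g$ is smooth and compactly supported.
Write $Z^\eps_t=Z_{t/\eps^2}$.

\begin{proposition}\label{p:key}
Let $h\in C_c^\infty(\cM)$ satisfy $Dh=0$ and $\av{Fh}=0$, and set
\begin{equation}\label{e:Labs}
  \cL h=\int\av{F\,G_mFh}\,\rho(dm)\,.
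\end{equation}
Then for $0\le s\le t$ and $0<\eps\le1$ we have
\begin{equation}\label{e:tight}
  \|h(Z^\eps_t)-h(Z^\eps_s)\|_{L^4}\le C\bigl(\sqrt{t-s}+(t-s)\bigr)\,.
\end{equation}
Moreover,
\begin{equation}\label{e:ident}
  \lim_{\eps\to0}\E\,\Bigl|\E_{s/\eps^2}\Bigl[h(Z^\eps_t)-h(Z^\eps_s)-\int_s^t\cL h(Z^\eps_r)\,dr\Bigr]\Bigr|=0\,.
\end{equation}
\end{proposition}

We prove this in Section~\ref{s:key}.
To pass to the limit we use the following standard uniqueness result for martingale problems~\cite[Chapters 5 and 10]{SV79}.

\medskip\noindent
(U) \emph{Let $\mathcal O\subseteq\R^d$ be open, and let $\hat{\mathcal O}$ be its one-point compactification.
Let $\cL$ be a second order operator on $\mathcal O$ with smooth coefficients, nonnegative definite principal part, and no zeroth order term.
Suppose $Y$ is a continuous $\hat{\mathcal O}$-valued process, started from a given point of $\mathcal O$, such that $h(Y_t)-\int_0^t\cL h(Y_r)\,dr$ is a martingale for every $h\in C_c^\infty(\mathcal O)$.
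Then the law of $Y$, stopped on reaching $\infty$, is uniquely determined.}
\medskip

\begin{proof}[Proof of Theorem~\ref{t:main}]
The claims about~\eqref{e:sde} follow from Proposition~\ref{p:limit} and (U).
For the convergence, take $\cM=(0,\infty)\times\T\times\R$ and
\[
  D=\omega\,\partial_\theta\,,\qquad F=a_1\partial_I+b\,\partial_\theta+a_2\partial_\psi\,,
\]
so that $Z^\eps=(I^\eps,\theta^\eps,\psi^\eps)$.
Let $h\in C_c^\infty(\cS)$, viewed as a function on $\cM$.
Then $Dh=0$, and $Fh=\sum_ka_k\partial_kh$ has mean zero, so Proposition~\ref{p:key} applies.
By~\eqref{e:ab} the field $F$ is divergence free, and hence $\av{Fg}=\sum_j\partial_j\av{a_jg}$ for every smooth $g$.
Choosing $g=G_mFh=\sum_k(G_ma_k)\,\partial_kh$ shows that the operators~\eqref{e:Labs} and~\eqref{e:gen} coincide.

Regard $Y^\eps=(I^\eps,\psi^\eps)$ as a continuous process in the one-point compactification $\hat\cS$.
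By~\eqref{e:tight} and Kolmogorov's criterion, the family $h(Y^\eps)$ is tight for each $h\in C_c^\infty(\cS)$.
Countably many such functions embed $\hat\cS$ as a compact subset of $\R^{\mathbb N}$, and tightness in a countable product can be checked coordinatewise.
Hence $Y^\eps$ is tight in $C([0,\infty),\hat\cS)$.

Let $Y$ be a limit point as $\eps\to0$.
The expression in square brackets in~\eqref{e:ident} is a bounded continuous function of the path $Y^\eps$.
Multiply it by any bounded continuous function of the path up to time $s$, take expectations, and pass to the limit.
By~\eqref{e:ident} the result is $0$, so $h(Y_t)-\int_0^t\cL h(Y_r)\,dr$ is a martingale.
By (U), the process $Y$ stopped at $\infty$ has the law of the solution of~\eqref{e:sde}.

Under~\eqref{e:fellerI} this solution never leaves $\cS$.
The limit point is therefore unique, and $Y^\eps$ converges to $(I,\psi)$ in $C([0,\infty),\hat\cS)$.
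For every $t_0$, the set $C([0,t_0],\cS)$ is open in $C([0,t_0],\hat\cS)$, and its relative topology is that of uniform convergence in $\R^2$.
It follows that $\zeta^\eps\to\infty$ in probability, and that the convergence holds in $C([0,\infty),\R^2)$.
\end{proof}

\begin{remark}\label{r:explode}
Condition~\eqref{e:fellerI} entered only in the last paragraph.
If it fails, every limit point stopped at $\infty$ is still the solution of~\eqref{e:sde}, which now explodes before some time $t_0$ with probability $p>0$.
The portmanteau theorem gives $\liminf_{\eps\to0}\mathbf P(\sup_{t\le t_0}I^\eps_t>N)\ge p$ for every $N$.
So $I^\eps$ is not tight in $C([0,\infty),\R)$, and~\eqref{e:fellerI} is necessary in Theorem~\ref{t:main}.
\end{remark}

\section{Proof of Proposition~\ref{p:key}}\label{s:key}

In this section we work in the original time scale of~\eqref{e:Z}.

\subsection{The corrector}

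Let $\chi(z)\in\cE$ be the function $m\mapsto G_mFh(z)$.
By Lemma~\ref{l:resolvent}, $\chi\colon\cM\to\cE$ is smooth and $(m-D)\chi=Fh$.
Since $Dh=0$, the support of $h$ is invariant under $\Phi$, and so it contains the support of $\chi$.
Put
\[
  g=F\chi\,,\qquad q_t=v(t)\,V_t(g(Z_t))\,.
\]
Applying Lemma~\ref{l:noise}(b) to $\phi_t=\chi(Z_t)$, and using~\eqref{e:chain}, we obtain
\[
  d\,V_t(\chi(Z_t))=-v(t)\,Fh(Z_t)\,dt+\eps q_t\,dt+dM_t\,.
\]
Here we used that $(D-m)\chi=-Fh$ does not depend on $m$, and that $V_t(1)=v(t)$.
On the other hand, \eqref{e:chain} gives
\begin{equation}\label{e:dh}
  d\,h(Z_t)=\eps v(t)\,Fh(Z_t)\,dt\,.
\end{equation}
Combining the two identities, we find
\begin{equation}\label{e:corrected}
  h(Z_t)-h(Z_s)=-\eps\Bigl[V_r(\chi(Z_r))\Bigr]_{r=s}^{r=t}+\eps^2\int_s^tq_r\,dr+\eps(M_t-M_s)\,.
\end{equation}
The functions $\chi$ and $g$ are bounded in $\cE$.
By Lemma~\ref{l:noise}(a),(b) and the Burkholder--Davis--Gundy inequality,
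\begin{equation}\label{e:moments}
  \|V_t(\chi(Z_t))\|_{L^4}+\|q_t\|_{L^4}\le C\,,\qquad\|M_t-M_s\|_{L^4}\le C\sqrt{t-s}\,.
\end{equation}

\subsection{Tightness}

If $t-s\le1$, then~\eqref{e:dh} bounds $\|h(Z_t)-h(Z_s)\|_{L^4}$ by $C\eps(t-s)$.
If $t-s\ge1$, then~\eqref{e:corrected} and~\eqref{e:moments} bound it by $C(\eps+\eps^2(t-s)+\eps\sqrt{t-s})$.
In both cases
\[
  \|h(Z_t)-h(Z_s)\|_{L^4}\le C\bigl(\eps\sqrt{t-s}+\eps^2(t-s)\bigr)\,.
\]
Rescaling time gives~\eqref{e:tight}.

\subsection{Identification of the limit}

For $\ell\ge1$, define the moving average
\[
  \bar q_t=\frac1\ell\int_0^\ell q_{t+u}\,du\,.
\]
Below, $C$ is independent of $\ell$, while $C_\ell$ may depend on it.

\begin{lemma}\label{l:average}
For every $t\ge0$,
\[
  \E\bigl|\E_t\bar q_t-\cL h(Z_t)\bigr|\le C_\ell\,\eps+\delta(\ell)\,,\qquad\text{where}\quad\delta(\ell)=\frac C\ell\Bigl(1+\int_0^\ell R(u)\,du\Bigr)\,.
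\]
\end{lemma}

\begin{proof}
Let $0\le u\le\ell$.
We first replace the trajectory by the unperturbed one.
Differentiating $(g\circ\Phi_{u-r})(Z_{t+r})$ in $r$, the terms involving $D$ cancel, and so
\[
  g(Z_{t+u})-g(\Phi_uZ_t)=\eps\int_0^uv(t+r)\,F(g\circ\Phi_{u-r})(Z_{t+r})\,dr\,.
\]
The functions $F(g\circ\Phi_{u-r})$ are supported in the support of $h$, and are bounded in $\cE$ by $C_\ell$.
By Lemma~\ref{l:noise}(a),
\[
  \E\bigl|q_{t+u}-v(t+u)\,V_{t+u}(g(\Phi_uZ_t))\bigr|\le C_\ell\,\eps\,.
\]
Next, $g(\Phi_uZ_t)$ is $\cG_t$-measurable and is bounded in $\cE$ by $C$.
So Lemma~\ref{l:noise}(c) gives
\begin{equation}\label{e:forecast}
  \E\bigl|\E_tq_{t+u}-\rho(g(\Phi_uZ_t))\bigr|\le C_\ell\,\eps+CR(u)\,.
\end{equation}
Finally, $u\mapsto\rho(g(\Phi_uz))$ is bounded and periodic, and by~\eqref{e:Labs} its mean is $\cL h(z)$.
It vanishes unless $z$ lies in the support of $h$, where the period is bounded.
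Its average over $[0,\ell]$ is thus within $C/\ell$ of $\cL h(z)$, uniformly in $z$.
Averaging~\eqref{e:forecast} over $u\in[0,\ell]$ completes the proof.
\end{proof}

\begin{proof}[Proof of~\eqref{e:ident}]
Put $s'=s/\eps^2$ and $t'=t/\eps^2$.
Write~\eqref{e:corrected} on $[s',t']$ and apply $\E_{s'}$.
The martingale term vanishes, and the boundary term has $L^1$ norm at most $C\eps$.
Moreover
\[
  \int_{s'}^{t'}(q_r-\bar q_r)\,dr=\frac1\ell\int_0^\ell\Bigl(\int_{s'}^{s'+u}q_r\,dr-\int_{t'}^{t'+u}q_r\,dr\Bigr)du
\]
has $L^1$ norm at most $C\ell$.
Since $\E_{s'}\bar q_r=\E_{s'}\E_r\bar q_r$ for $r\ge s'$, Lemma~\ref{l:average} bounds the expectation in~\eqref{e:ident} by
\[
  C\eps+C\eps^2\ell+(t-s)\bigl(C_\ell\,\eps+\delta(\ell)\bigr)\,.
\]
Let $\eps\to0$, and then $\ell\to\infty$.
We have $\delta(\ell)\to0$ because $R(u)\to0$.
This proves~\eqref{e:ident}, and with it Proposition~\ref{p:key}.
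\end{proof}

\begin{remark}
A variant with a two-dimensional noise $(v_1,v_2)$ is stated in~\cite[Theorem 4.4]{GILN}.
There $\rho=(\rho_{il})$ takes values in the symmetric nonnegative definite matrices.
The argument of this section then needs only more indices.
Take $\cE=W^{1,2}((0,m_*),\R^2)$, let $F_1$ and $F_2$ be the fields built from $\partial_x$ and $\partial_y$, and put $\chi=(G_mF_1h,G_mF_2h)$ and $q=\sum_iv_iV(F_i\chi)$.
With $\operatorname{tr}R$ in place of $R$ in the bounds, we obtain Proposition~\ref{p:key} with $\cL h=\sum_{i,l}\int\av{F_iG_mF_lh}\,\rho_{il}(dm)$.
The proof in Section~\ref{s:proof} then gives convergence whenever the limit does not leave $\cS$.
\end{remark}

\appendix
\section{Proof of Theorem~\ref{t:energy} when $X_0=0$}\label{s:origin}

We apply Proposition~\ref{p:key} with $\cM=\R^2$, $F=\partial_y$ and $h=k\circ H$, where $k\in C_c^\infty([0,H_*))$.
This is allowed because $Fh=D(x\,k'(H))$ has mean zero.
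The function $\cL h$ is continuous on $\R^2$ and constant on level sets of $H$.
Away from the origin it equals $(Lk)\circ H$, by the computation in Section~\ref{s:proof}.
Thus $Lk$ extends continuously to $0$.
As in Section~\ref{s:proof}, $H(X^\eps)$ is tight as a process in the one-point compactification of $[0,H_*)$, and for any limit point $\cX$ the process $k(\cX_t)-\int_0^tLk(\cX_r)\,dr$ is a martingale.

Choose $k$ equal to the identity near $0$, and let $Q=\nabla^2H(0)$ and $\Omega=\sqrt{\det Q}$.
Linearizing the flow at the origin gives $\partial_y(\partial_yH\circ\Phi_u)(0)=Q_{22}\cos\Omega u$.
Hence, by~\eqref{e:Labs},
\[
  Lk(0)=Q_{22}\int\frac{m}{m^2+\Omega^2}\,\rho(dm)>0\,.
\]
Let $\sigma_\delta$ be the first time that $\cX$ reaches $\delta$.
For small $\delta$, the function $Lk$ is bounded below on $[0,\delta]$ by a fixed positive constant, and optional stopping gives $\E\sigma_\delta\le C\delta$.
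So $\sigma_\delta\downarrow0$ almost surely as $\delta\downarrow0$.

The shifted process $\cX_{\sigma_\delta+\cdot}$ solves the martingale problem for $L$ on $(0,H_*)$, started from $\delta$.
By (U) and Proposition~\ref{p:limit}, its law is that of the diffusion started from $\delta$, and it stays in $(0,H_*)$ for all time.
Since $\cX$ is continuous, $\cX_{\sigma_\delta+\cdot}\to\cX$ locally uniformly.
Thus every limit point takes values in $[0,H_*)$, and its law is the limit as $\delta\downarrow0$ of the laws started from $\delta$.
In particular the limit point is unique, and the proof concludes as in Section~\ref{s:proof}.\qed

\end{document}
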